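\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\def\le{\leqslant}
\def\ge{\geqslant}

\newtheorem{theor}{Theorem}
\newtheorem{lem}[theor]{Lemma}
\newtheorem{prop}[theor]{Proposition}

\title[Sudler products with small partial quotients]{A short proof of the positive
lower bound for Sudler products with small partial quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $P_N(\alpha)=\prod_{r=1}^N 2\lvert\sin \pi r\alpha\rvert$ be the Sudler product of an
irrational number $\alpha$. Gayfulin and Hauke proved, with computer assistance, that
$\liminf_{N\to\infty}P_N(\alpha)>0$ and $\limsup_{N\to\infty}P_N(\alpha)/N<\infty$ if all
but finitely many partial quotients of $\alpha$ are at most $3$. We give a short proof that
can be checked by hand. It is an induction on $N$, based on an exact reciprocity formula
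and on one inequality for the double sine function. The argument also shows that
$1<P_N(\alpha)<15N$ for all $N\ge1$ if no partial quotient exceeds $3$, and it raises the
lower bound for the Hausdorff dimension of the set of $\alpha$ with the two properties
above from $0.7056$ to $3/4$.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

The Sudler products of a real number $\alpha$ are
\[
P_N(\alpha):=\prod_{r=1}^N 2\lvert\sin\pi r\alpha\rvert,\qquad N\ge0,
\]
where $P_0(\alpha)=1$. They are named after Sudler's work on partitions \cite{sudler}, and
they also occur in the study of $q$-series \cite{lubinsky} and of quantum knot invariants
\cite{AB,BD}. We fix an irrational $\alpha=[0;a_1,a_2,\ldots]$ and ask whether
\begin{equation}\label{goal}
\liminf_{N\to\infty}P_N(\alpha)>0\qquad\text{and}\qquad
\limsup_{N\to\infty}\frac{P_N(\alpha)}{N}<\infty .
\end{equation}
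Let $S$ be the set of irrationals in $(0,1)$ that satisfy \eqref{goal}. The two conditions
are known to be equivalent by work of Aistleitner and Borda \cite{AB}, but we will not use
this. We write $E_k$ for the set of irrationals in $(0,1)$ with $a_i\le k$ for all $i$, and
$\tilde E_k$ for the set of those with $a_i\le k$ for all large $i$.

Erd\H os and Szekeres \cite{ES} showed that $S$ is a null set, and Lubinsky
\cite{lubinsky} showed that its elements have bounded partial quotients. The first element
of $S$ to be found was $[0;1,1,1,\ldots]$, a result of Verschueren \cite{versch} and of
Grepstad, Kaltenb\"ock and Neum\"uller \cite{GKN}. Aistleitner, Technau and Zafeiropoulos
\cite{ATZ} then proved that $[0;b,b,b,\ldots]$ lies in $S$ exactly when $b\le5$. After work
of Grepstad, Neum\"uller and Zafeiropoulos \cite{GNZ} on quadratic irrationals, Hauke
\cite{hauke} proved that $S\subseteq\tilde E_6$ and conjectured that
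$\tilde E_3\subseteq S$. The conjecture was settled by Gayfulin and Hauke
\cite[Theorem 1]{GH}.

\begin{theor}[Gayfulin--Hauke]\label{thm_main}
Every irrational $\alpha=[0;a_1,a_2,\ldots]$ with $\limsup_{i\to\infty}a_i\le3$ satisfies
\eqref{goal}.
\end{theor}

Their proof factors $P_N(\alpha)$ along the Ostrowski expansion of $N$. It bounds the
factors from below by $3^9$ numerically constructed functions, and checks some thirty
configurations of Ostrowski digits against these functions by computer. The purpose of this
article is to give a self-contained proof that needs neither Ostrowski expansions nor a
computer. We obtain Theorem \ref{thm_main} from an explicit estimate. Let $\|x\|$ be the
distance from $x$ to the nearest integer, let $R(x):=\|1/x\|$, and put
\[
\Lambda:=\left\{\alpha\in(0,\tfrac12)\setminus\mathbb{Q}:\
R^k(\alpha)>\tfrac15\text{ for all }k\ge0\right\}.
\]

\begin{theor}\label{thm_explicit}
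If $\|\alpha\|\in\Lambda$, and in particular if $\alpha\in E_3$, then
\[
1<P_N(\alpha)<15N\qquad\text{for all }N\ge1 .
\]
\end{theor}

In \cite[Theorem 2]{GH}, the inclusions $\tilde E_3\subseteq S\subseteq\tilde E_6$ are used
to show that $0.7056\le\dim_H(S)\le0.8677$. Theorem \ref{thm_explicit} gives a better lower
bound.

\begin{theor}\label{thm_hausdorff}
We have $\dim_H(S)\ge3/4$.
\end{theor}

\begin{proof}[Proof of Theorem \ref{thm_hausdorff}, assuming Theorem \ref{thm_explicit}]
Let $\psi_1,\ldots,\psi_6$ be the maps $x\mapsto1/(a+x)$ and $x\mapsto1/(a+1-x)$ with
$a\in\{2,3,4\}$. They are conformal contractions of $[0,\frac12]$ onto non-overlapping
subintervals of $[\frac15,\frac12]$, and $R(\psi_i(x))=x$. Hence the irrational points of
their limit set $J=\bigcup_i\psi_i(J)$ lie in $\Lambda\subseteq S$. By Bowen's formula for
such systems (see \cite{MU}), $\dim_H(J)$ is the zero of the strictly decreasing function
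\[
p(s):=\lim_{n\to\infty}\frac1n\log\sum_{i_1,\ldots,i_n}
\max_{[0,1/2]}\lvert(\psi_{i_1}\circ\cdots\circ\psi_{i_n})'\rvert^s .
\]
By convexity, for every $x\in[0,\frac12]$,
\[
\sum_{i=1}^6\lvert\psi_i'(x)\rvert^{3/4}\ge2\sum_{a=2}^4\left(a+\tfrac12\right)^{-3/2}
>2\,(0.25+0.15+0.1)=1 .
\]
The chain rule now gives $p(3/4)\ge0$.
\end{proof}

To pass from $E_3$ to $\tilde E_3$ we need to know that $S$ is invariant under the Gauss
map $T(x):=\{1/x\}$. This is \cite[Theorem 3]{GH}, which we reprove in a few lines.

\begin{theor}[Gayfulin--Hauke]\label{thm_Gauss}
An irrational $\alpha\in(0,1)$ lies in $S$ if and only if $T(\alpha)$ does.
\end{theor}

\subsection*{Remarks on the theorems and on the method}
\begin{itemize}
\item The proof rests on an exact formula that expresses $P_N(\alpha)$ through
$P_M(1/\alpha)$, where $M\approx N\alpha$, and the double sine function (Lemma
\ref{lem_recip}). This function, its integral representation and its functional equations
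are classical; see \cite{shintani,ruijsenaars,KK}. Formulas of this type are also known.
Bettin and Drappeau \cite{BD} proved one for the $q$-Pochhammer symbol at roots of unity,
and Fedotov and Lukashova \cite{FL} used renormalization formulas to study the
corresponding logarithmic sums with a non-real shift. For badly approximable $\alpha$, a
comparison up to bounded factors appears in the appendix of \cite{GH}. We claim no novelty
for Lemma \ref{lem_recip}, and prove it only to keep the article self-contained.

\item The new ingredient is Lemma \ref{lem_ineq}. The ratio $P_N(\alpha)/P_M(1/\alpha)$ can
be smaller than $1$, so the bound $\log P_N(\alpha)\ge0$ does not lend itself to induction.
The lemma shows that the stronger bound $\log P_N(\alpha)\ge\frac45\|N\alpha\|$ does. The
extra term replaces the matching of small factors with large ones in \cite{ATZ,GH}. The
device is familiar from ergodic optimization, where such a term is called a sub-action; see
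\cite{jenkinson}. As in \cite{ATZ,GH}, concavity reduces the estimates to a few points, and
here the values at these points are known in closed form.

\item Theorem \ref{thm_explicit} covers every $\alpha\in E_4$ whose expansion avoids the
block $(1,4)$; see Proposition \ref{prop_cf}. It does not cover $[0;5,5,5,\ldots]\in S$.
Sub-actions that depend on $\alpha$ might reach a larger part of $S$, but we do not pursue
this.
\end{itemize}

\subsection*{Structure of the paper}
Section \ref{prereq} contains two elementary facts. In Section \ref{main_ideas} we state
Lemmas \ref{lem_recip} and \ref{lem_ineq} and deduce Theorems \ref{thm_main},
\ref{thm_explicit} and \ref{thm_Gauss} from them. The lemmas are proved in Sections
\ref{construction} and \ref{case_study}.

\section{Notation and prerequisites}\label{prereq}

\subsection*{Notation}
We write $\lfloor x\rfloor$ and $\{x\}$ for the integer and fractional parts of $x$.
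Throughout,
\[
c:=\tfrac45,\qquad I_\alpha:=\left[-\tfrac\alpha2,\,1-\tfrac\alpha2\right].
\]
The interval $I_\alpha$ is preserved by $x\mapsto1-\alpha-x$. Both $P_N(\alpha)$ and
$\|N\alpha\|$ are unchanged when $\alpha$ is replaced by $\{\alpha\}$ or by $\|\alpha\|$.

\subsection*{Continued fractions}

\begin{prop}\label{prop_cf}
Let $G$ be the set of $\alpha\in E_4$ with $(a_i,a_{i+1})\ne(1,4)$ for all $i$, so that
$E_3\subseteq G$. Then $\|\alpha\|\in\Lambda$ for every $\alpha\in G$. Moreover,
$\Lambda\subseteq(\frac15,\frac5{11})$.
\end{prop}

\begin{proof}
Let $\alpha\in G$. If $a_1\ge2$, then $\|\alpha\|=\alpha$. If $a_1=1$, then
$\|\alpha\|=1-\alpha=[0;a_2+1,a_3,\ldots]$ with $2\le a_2+1\le4$. In both cases
$\|\alpha\|\in G$. Since also $T(G)\subseteq G$, we get $R(G)\subseteq G$. All elements of
$G$ exceed $\frac15$, and the first claim follows. If $\alpha\in\Lambda$, then $1/\alpha>2$
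and $\|1/\alpha\|>\frac15$, so $1/\alpha>\frac{11}5$.
\end{proof}

\subsection*{A classical integral}
For $0<z<1$ we have
\begin{equation}\label{logsine}
L(z):=\int_0^\infty\left(\frac1t-\frac{\cosh((1-2z)t)}{\sinh t}\right)\frac{dt}t
=\log(2\sin\pi z).
\end{equation}
Indeed, the expansion $1/\sinh t=2\sum_{n\ge0}e^{-(2n+1)t}$ gives
\[
L'(z)=2\int_0^\infty\frac{\sinh((1-2z)t)}{\sinh t}\,dt
=\sum_{n\ge0}\left(\frac1{n+z}-\frac1{n+1-z}\right)=\pi\cot\pi z,
\]
so $L(z)-\log(2\sin\pi z)$ is constant. The substitution $t\mapsto2t$ shows that
$L(\frac14)=\frac12L(\frac12)$, so the constant is $0$.

\section{The main idea -- proof of the theorems assuming two lemmas}\label{main_ideas}

For $0<\alpha<1$ and $-\alpha<x<1$ we define
\begin{equation}\label{fdef}
f_\alpha(x):=\frac12\log\frac1\alpha+\frac12\int_0^\infty
\left(\frac{\sinh wt}{\sinh t\,\sinh\alpha t}-\frac{w}{\alpha t}\right)\frac{dt}t,
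\qquad w:=1-\alpha-2x .
\end{equation}
Up to normalization, this is the logarithm of the double sine function with periods $1$ and
$\alpha$.

\begin{lem}\label{lem_recip}
The function $f_\alpha$ is smooth on $(-\alpha,1)$ and satisfies
\begin{equation}\label{reflection}
f_\alpha(x)+f_\alpha(1-\alpha-x)=\log\frac1\alpha .
\end{equation}
If $\alpha$ is irrational and $N,M\ge0$ are integers with $-\alpha<N\alpha-M<1$, then
\begin{equation}\label{reciprocity}
\log P_N(\alpha)=\log P_M(1/\alpha)+f_\alpha(N\alpha-M).
\end{equation}
\end{lem}

\begin{lem}\label{lem_ineq}
If $\frac15\le\alpha\le\frac5{11}$ and $x\in I_\alpha$, then
\begin{equation}\label{key}
f_\alpha(x)\ge c\,\|x\|-c\,\|x/\alpha\| .
\end{equation}
\end{lem}

In this section we always apply \eqref{reciprocity} with
\begin{equation}\label{choice}
M:=\left\lfloor(N+\tfrac12)\alpha\right\rfloor,\qquad\text{so that}\qquad
x:=N\alpha-M\in I_\alpha .
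\end{equation}

\begin{proof}[Proof of Theorem \ref{thm_explicit}]
By Proposition \ref{prop_cf}, it is enough to treat $\alpha\in\Lambda$, and Lemma
\ref{lem_ineq} applies to all such $\alpha$. Put $B_N:=\max\{\frac32,15(N-\frac12)\}$. We
show by induction on $N\ge0$ that, for all $\alpha\in\Lambda$,
\begin{equation}\label{induction}
c\,\|N\alpha\|\le\log P_N(\alpha)\le\log B_N-c\,\|(N+1)\alpha\| .
\end{equation}
This implies the theorem. For $N=0$ it holds because $c\alpha<\frac25<\log\frac32$.

Let $N\ge1$, take $M$ and $x$ from \eqref{choice}, and put $\alpha':=R(\alpha)\in\Lambda$.
Since $\alpha<\frac12$, we have $M-\frac12\le\alpha(N-\frac12)$. Hence $M<N$ and, since
$\alpha>\frac15$, also $B_M/\alpha\le B_N$.

We have $\|x\|=\|N\alpha\|$ and $\|x/\alpha\|=\|M\alpha'\|$. So \eqref{reciprocity},
\eqref{key} and the induction hypothesis give
\[
\log P_N(\alpha)-c\,\|N\alpha\|\ge\log P_M(\alpha')-c\,\|M\alpha'\|\ge0 .
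\]
For the upper bound we use the point $y:=1-\alpha-x=(M+1)-(N+1)\alpha\in I_\alpha$. It
satisfies $\|y\|=\|(N+1)\alpha\|$ and $\|y/\alpha\|=\|(M+1)\alpha'\|$, and
$f_\alpha(x)=\log\frac1\alpha-f_\alpha(y)$ by \eqref{reflection}. Applying \eqref{key} at
$y$, we obtain
\begin{align*}
\log P_N(\alpha)+c\,\|(N+1)\alpha\|
&\le\log P_M(\alpha')+c\,\|(M+1)\alpha'\|+\log\frac1\alpha\\
&\le\log\frac{B_M}\alpha\le\log B_N .
\end{align*}
This proves \eqref{induction}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_Gauss}]
The function $f_\alpha$ is bounded on the compact interval $I_\alpha\subset(-\alpha,1)$. By
\eqref{reciprocity} and \eqref{choice}, the ratio $P_N(\alpha)/P_M(T(\alpha))$ therefore
lies between two positive constants that depend only on $\alpha$. As $N$ runs through the
non-negative integers, $M$ takes every non-negative integer value, and $M/N\to\alpha$. So
each condition in \eqref{goal} holds for $\alpha$ if and only if it holds for $T(\alpha)$.
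\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
We have $T^n(\alpha)\in E_3$ for some $n$. Then $T^n(\alpha)\in S$ by Theorem
\ref{thm_explicit}, and $\alpha\in S$ by Theorem \ref{thm_Gauss}.
\end{proof}

\section{Properties of $f_\alpha$}\label{construction}

In this section we prove Lemma \ref{lem_recip}. From now on we write $f=f_\alpha$.

The integrand in \eqref{fdef} is $O(1)$ as $t\to0$ and $O(t^{-2})$ as $t\to\infty$, locally
uniformly for complex $w$ with $\lvert\operatorname{Re}w\rvert<1+\alpha$. So $f$ is
analytic on $(-\alpha,1)$, and we may differentiate under the integral sign. In particular,
\begin{equation}\label{third}
f'''(x)=-4\int_0^\infty\frac{t^2\cosh wt}{\sinh t\,\sinh\alpha t}\,dt<0 .
\end{equation}
The integral in \eqref{fdef} is an odd function of $w$, which proves \eqref{reflection}.

Replacing $x$ by $x-\alpha$ changes $w$ to $w+2\alpha$, and replacing $x$ by $x+1$ changes
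$w$ to $w-2$. The identity $\sinh(u+v)-\sinh(u-v)=2\cosh u\sinh v$ and \eqref{logsine}
therefore give
\begin{alignat}{2}
f(x)-f(x-\alpha)&=L(x)=\log\lvert2\sin\pi x\rvert,&\qquad&0<x<1,\label{shift_alpha}\\
f(x+1)-f(x)&=L(-x/\alpha)=\log\lvert2\sin(\pi x/\alpha)\rvert,&&{-\alpha}<x<0,
\label{shift_one}
\end{alignat}
where in the second line we have substituted $t\mapsto t/\alpha$. For $0<x<\alpha$, we
subtract \eqref{shift_alpha} at $x$ from \eqref{shift_one} at $x-\alpha$ and get
\[
f(x+1-\alpha)-f(x)=\log\frac{\sin(\pi x/\alpha)}{\sin\pi x}.
\]
Letting $x\to0$ yields $f(1-\alpha)-f(0)=\log\frac1\alpha$. Comparison with
\eqref{reflection} shows that
\begin{equation}\label{zero}
f(0)=0 .
\end{equation}

We now prove \eqref{reciprocity} by induction on $N+M$. Put $x=N\alpha-M$. If $x=0$, then
$N=M=0$ and the claim is \eqref{zero}. If $x>0$, then $N\ge1$, and the claim follows from
the one for $(N-1,M)$ by \eqref{shift_alpha}, because
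$\lvert\sin\pi x\rvert=\lvert\sin\pi N\alpha\rvert$. If $x<0$, then $M\ge1$, and the claim
follows from the one for $(N,M-1)$ by \eqref{shift_one}, because
$\lvert\sin(\pi x/\alpha)\rvert=\lvert\sin(\pi M/\alpha)\rvert$. This completes the proof
of Lemma \ref{lem_recip}.\qed

\section{Case study}\label{case_study}

In this section we prove Lemma \ref{lem_ineq}. Let $\frac15\le\alpha\le\frac5{11}$ and put
$z:=\frac12-\alpha>0$. We first record the shape of $f$ and a few of its values.

By \eqref{third}, $f''$ is decreasing, and by \eqref{reflection} it vanishes at
$\frac{1-\alpha}2$. So $f$ is convex to the left of this point and concave to the right of
it. By \eqref{zero},
\[
f(x)=x\,h(x),\qquad\text{where}\quad h(x):=\int_0^1f'(tx)\,dt,
\]
and \eqref{third} shows that $h$ is concave on the whole interval $(-\alpha,1)$.

The differences $f(\frac12)-f(z)$ and $f(1-\frac\alpha2)-f(-\frac\alpha2)$ both equal
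$\log2$, by \eqref{shift_alpha} and \eqref{shift_one}. The corresponding sums both equal
$\log\frac1\alpha$, by \eqref{reflection}. Hence
\begin{equation}\label{values}
f\left(-\tfrac\alpha2\right)=f(z)=\frac12\log\frac1{2\alpha},\qquad
f\left(\tfrac12\right)=f\left(1-\tfrac\alpha2\right)=\frac12\log\frac2\alpha>\frac12 .
\end{equation}
Moreover, by \eqref{shift_alpha} and \eqref{zero},
\begin{equation}\label{at_alpha}
f(\alpha)=\log(2\sin\pi\alpha)\ge c\alpha .
\end{equation}
Indeed, $\log(2\sin\pi\alpha)$ is concave in $\alpha$, so it suffices to check the
inequality at $\alpha=\frac12$, where it is clear, and at $\alpha=\frac15$, where
$4\sin^2\frac\pi5=\frac{5-\sqrt5}2>1.38>e^{0.32}$.

\subsubsection*{Case 1. $\frac12\le x\le1-\frac\alpha2$}
Here $f$ is concave, so \eqref{values} gives $f(x)>\frac12>c\,\|x\|$.

\subsubsection*{Case 2. $\alpha\le x\le\frac12$}
We have $h(\alpha)\ge c$ by \eqref{at_alpha} and $h(\frac12)>1$ by \eqref{values}. As $h$
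is concave, $f(x)=x\,h(x)\ge cx=c\,\|x\|$.

\subsubsection*{Case 3. $0\le x\le\alpha$}
Since $\|s\|\ge s(1-s)$ for $0\le s\le1$, the right-hand side of \eqref{key} is at most
$x\,\ell(x)$, where
\[
\ell(x):=c\left(1-\frac{\alpha-x}{\alpha^2}\right).
\]
The function $h-\ell$ is concave, so it suffices to show that it is non-negative at
$\alpha$ and at $-\frac\alpha2$. At $\alpha$ this is \eqref{at_alpha}. At $-\frac\alpha2$,
\eqref{values} gives
\[
\alpha\,(h-\ell)\left(-\tfrac\alpha2\right)=\log(2\alpha)+c\left(\tfrac32-\alpha\right)
\ge\log\tfrac25+\tfrac{26}{25}>0,
\]
because $\log(2\alpha)-c\alpha$ increases with $\alpha$ in our range.

\subsubsection*{Case 4. $-\frac\alpha2\le x\le0$}
Here the right-hand side of \eqref{key} equals $cx(1-\alpha)/\alpha$, and $f(x)\ge xf'(0)$
by convexity. As $x\le0$, it suffices to show that $\alpha f'(0)\le c(1-\alpha)$.

Differentiating \eqref{shift_alpha} and \eqref{reflection} twice at $\frac12$, we find
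$f''(\frac12)-f''(z)=-\pi^2$ and $f''(\frac12)+f''(z)=0$. Thus $f''\ge f''(z)=\pi^2/2$ on
$[0,z]$, and so $f(z)\ge zf'(0)+\pi^2z^2/4$. By \eqref{values},
$f(z)=\frac12\log(1+z/\alpha)$. In our range, $z/\alpha\ge\frac1{10}$ and
$\alpha z\ge\frac5{242}$, with equality at $\alpha=\frac5{11}$. Since $\log(1+u)/u$ is
decreasing for $u>0$, we obtain
\[
\alpha f'(0)\le\frac{\log(1+z/\alpha)}{2z/\alpha}-\frac{\pi^2}4\,\alpha z
\le5\log\frac{11}{10}-\frac{5\pi^2}{968}<0.48-0.05<\frac{24}{55}\le c(1-\alpha).
\]

The four cases cover $I_\alpha$, so Lemma \ref{lem_ineq} is proved.\qed

\end{document}
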